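\documentclass[twoside]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\ka{\kappa}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Nekhoroshev theorem for the elliptic Calogero--Moser deformation
of the periodic Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elliptic Calogero--Moser system of $N$ particles on a circle of length $L$
is a long range integrable deformation of the periodic Toda lattice, which is
its limit as $L/N\to\infty$. We prove that for $L\ge 24N$ its Hamiltonian is
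strictly convex on the whole open quadrant of action variables, whatever the
number of particles, the coupling and the energy. Hence Nekhoroshev's theorem
holds on an open dense part of phase space. For $L\ge48$ and arbitrary $N$,
convexity holds wherever all actions exceed an explicit multiple of $1+\log N$.
\end{abstract}

\section{Introduction}\label{intro}

Consider $N\ge2$ particles on a circle of length $L$, with equations of motion
\[
 \dot x_j=\partial_{p_j}H_{CM},\qquad \dot p_j=-\partial_{x_j}H_{CM}.
\]
We extend the coordinates to $j\in\Z$ so that $x_j<x_{j+1}$, $x_{j+N}=x_j+L$
and $p_{j+N}=p_j$. The Hamiltonian is
\begin{equation}\label{ham}
 H_{CM}=\frac12\sum_{j=1}^Np_j^2
 +\sum_{j=1}^N\sum_{k>j}\frac{g^2}{4\sinh^2\frac12(x_k-x_j)},\qquad g>0.
\end{equation}
Up to a constant, the potential equals $g^2\sum_{1\le j<k\le N}\wp(x_j-x_k)$,
where $\wp$ has periods $L$ and $2\pi i$. This is the elliptic Calogero--Moser
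system \cite{cal,kri80}. With $x_j=q_j+jL/N$, $\varepsilon=e^{-L/N}$ and
$\alpha^2=\varepsilon g^2$, it reads
\begin{equation}\label{deform}
 H_{CM}=\frac12\sum_{j=1}^Np_j^2+\alpha^2\sum_{j=1}^N\sum_{m\ge1}
 \frac{\varepsilon^{m-1}e^{q_j-q_{j+m}}}{(1-\varepsilon^me^{q_j-q_{j+m}})^2}.
\end{equation}
At $\varepsilon=0$ this is the periodic Toda lattice \cite{ino}.

Henrici and Kappeler \cite{hk} proved that the Toda Hamiltonian is strictly
convex on the open quadrant of its action variables and near the origin. This
is the hypothesis under which Nekhoroshev's theorem \cite{nekh} is applied to
FPU chains; see \cite{bcm} for a recent survey. Their result was carried over
to fixed ends in \cite{hen}. For the analogous property of KdV, see
\cite{kk,kmmt,huang}. All of these works concern hyperelliptic spectral curves.
In this paper we extend the convexity on the open quadrant from $\varepsilon=0$
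to the interval $0\le\varepsilon\le e^{-24}$, which depends neither on $N$ nor
on the energy. For $\varepsilon>0$ all particles interact, and the spectral
curve is in general not hyperelliptic. We know of no earlier global convexity
or Nekhoroshev theorem for this system.

Let $\cM$ be the phase space of (\ref{ham}). The center of mass moves freely,
so we restrict $H_{CM}$ to the symplectic submanifold
\[
 \cP=\Big\{(x,p)\in\cM:\ \sum_{j=1}^Nx_j=\sum_{j=1}^Np_j=0\Big\}.
\]
It is classical that the actions are periods on the spectral curve
\cite{kri80,kp,van}. We need this in the following real form, for which we
include a proof.

\begin{theorem}\label{actions}
For any $g,L>0$ there is a continuous proper map
$I:\cP\to\R_{\ge0}^{N-1}$ such that $\cP^\bullet=I^{-1}(\R_{>0}^{N-1})$ is open
and dense and $I(\cP^\bullet)=\R_{>0}^{N-1}$. On $\cP^\bullet$ the functions
$I_n$ are real analytic and generate a free action of $(\R/2\pi\Z)^{N-1}$, and
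$H_{CM}=H_{g,L}(I)$ for a real analytic function $H_{g,L}$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge2$, $g>0$ and $L\ge48$, and set
\[
 \mathcal D=\begin{cases}
 \R_{>0}^{N-1}&\text{if } L\ge24N,\\[2pt]
 \big(16g(1+\log N),\infty\big)^{N-1}&\text{if } L<24N.
 \end{cases}
\]
Then $H_{g,L}$ is strictly convex on $\mathcal D$. For every compact set
$\mathcal K\subset\mathcal D$ there is $m>0$ with
\[
 \langle\partial_I^2H_{g,L}(I)\xi,\xi\rangle\ge m\|\xi\|^2
 \qquad(I\in\mathcal K,\ \xi\in\R^{N-1}).
\]
\end{theorem}

\begin{cor}\label{nekcor}
Let $\mathcal K\subset\mathcal D$ be compact, let $f$ be real analytic on
$\cP$, and put $a=1/(2N-2)$. There are $\eta_0,c,C>0$ such that for
$0<\eta<\eta_0$ every solution of the system with Hamiltonian $H_{CM}+\eta f$
and $I(0)\in\mathcal K$ satisfies
\[
 \|I(t)-I(0)\|\le C\eta^{a}\qquad\text{for }|t|\le\exp(c\,\eta^{-a}).
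\]
If $L\ge24N$, this applies on every compact subset of $\cP^\bullet$.
\end{cor}

Theorem \ref{main} does not follow from \cite{hk} by continuity in
$\varepsilon$. That argument gives a threshold which depends on $N$ and on a
compact set of actions, since the potential in (\ref{deform}) blows up at
collisions for every $\varepsilon>0$. Our numerical constants are not
optimized. We do not know whether convexity holds on the whole quadrant for all
$L$, and we do not treat the boundary of the quadrant.

The proof in \cite{hk} shows that the frequency map is nondegenerate, using a
theorem of Krichever in the version of Bikbaev and Kuksin \cite{biku}. The
count of zeros and poles behind it relies on the hyperelliptic involution. We
prove positivity directly instead. For $g=1$, the Hessian turns out to be a
restriction of the quadratic form with kernel
\begin{equation}\label{kerintro}
 \frac{v(\la)-v(\mu)}{\la-\mu}\cdot\frac1{1+(\la-\mu)^2},
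\end{equation}
where $v$ is a meromorphic function attached to the spectrum. Kernels of this
type occur in L\"owner's theorem and in the Howland--Kato commutator problem
\cite{herbst}. If $v$ mapped the upper half plane into itself, (\ref{kerintro})
would be positive. But $v$ has cuts there and grows cubically. The main step is
to pass from $v$ to $1/(v-2\la/L)$. We compare this function with a
superposition of translates of $1/(\la^3+\la)$, for which positivity follows
from an algebraic identity.

Section \ref{prelim} describes the spectrum of the Lax matrix. In section
\ref{kernel} we prove that (\ref{kerintro}) is positive, and in section
\ref{freq} we compute the frequencies and the Hessian. The results stated above
are proved in section \ref{proofs}.

\section{Preliminaries}\label{prelim}

Replacing $p$ by $gp$ multiplies the actions by $g$ and the energy by $g^2$. We
therefore assume $g=1$. Put $\ell=L/2$ and
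\[
 \varphi(x)=\frac12\log\Big(1+\frac1{x^2}\Big),\quad
 \psi(x)=-\varphi'(x)=\frac1{x(1+x^2)},\quad \chi(x)=\frac1{1+x^2}.
\]
The Fourier transforms $\hat\varphi(k)=\pi(1-e^{-|k|})/|k|$ and
$\hat\chi(k)=\pi e^{-|k|}$ are positive, and $\int\varphi=\pi$.

Let $\sigma=\sigma_1\cup\dots\cup\sigma_M$ be a union of disjoint compact
intervals with endpoints $E=(E_1<\dots<E_{2M})$, and let
\[
 \Omega=\{\im z>0\}\setminus(\sigma+\tfrac i2).
\]
For a real measure $w$ on $\sigma$, its Green potential is
\[
 u_w(z)=\int\log\Big|\frac{z-s+i/2}{z-s-i/2}\Big|\,w(ds).
\]
It is harmonic in $\Omega$, vanishes on $\R$, and satisfies
$u_w(\la+\frac i2)=\varphi*w(\la)$. Its flux at the $j$-th slit is
$2\pi w(\sigma_j)$. We also write $F_w=\psi*w$. This function is holomorphic
off $\sigma\cup(\sigma\pm i)$, including at $\infty$. If $V$ is holomorphic near
$\sigma$, the residue theorem gives, for a small contour around $\sigma$,
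\begin{equation}\label{contour}
\begin{split}
 \frac1{2\pi i}\oint VF_w\,dz&=\int V\,dw,\\
 \frac1{2\pi i}\oint VF_wF_{\tilde w}\,dz
 &=\iint\big(V(\la)-V(\mu)\big)\psi(\la-\mu)\,w(d\la)\,\tilde w(d\mu).
\end{split}
\end{equation}

\begin{lemma}\label{pot}
Let $f$ be real analytic near $\sigma$. There is a unique measure $w_f$ on
$\sigma$, with density in $L^q$ for some $q>1$, such that $\varphi*w_f=f$ on
$\sigma$. It has the following properties.
\begin{itemize}
\item[(i)] If $\sigma_j$ is parametrized affinely by $\cos\theta$, then
$w_f=e_j(\theta)\,d\theta$ on $\sigma_j$, where $e_j$ is even, periodic, and
real analytic in $(\theta,E)$.
\item[(ii)] Near $\sigma$ one has $F_{w_f}=-f'+b/\sqrt R$, where
$R(\la)=\prod_e(\la-E_e)$ and $b$ is holomorphic.
\item[(iii)] If $f$ is a positive constant, then $e_j>0$ and $b$ has no zeros
on $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Uniqueness follows from $\hat\varphi>0$. In the variables $\theta$, the
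operator $w\mapsto\varphi*w$ is the sum of the block diagonal operator with
kernel $-\log|\cos\theta-\cos\theta'|$ and an operator whose kernel is analytic
in $(\theta,\theta',E)$. The first has eigenfunctions $\cos n\theta$, with
eigenvalues $\pi\log2$ and $\pi/n$. So the sum is Fredholm of index zero from
$H^s$ to $H^{s+1}$, and hence invertible. This gives existence and (i).

Near $\sigma$, the function $F_{w_f}$ differs from the Cauchy transform of
$w_f$ by a holomorphic function. By (i) it has the form $b_0+b/\sqrt R$. On
$\sigma$, $b_0$ is the mean of the two boundary values, which is
$-(\varphi*w_f)'=-f'$. In case (iii), $u_{w_f}$ attains its maximum on the
slits, and the claim is Hopf's lemma. At an endpoint one applies that lemma in
the coordinate $(z-E_e-i/2)^{1/2}$.
\end{proof}

For $\xi\in\R^M$ we write $w_\xi$ for the measure belonging to the function
equal to $\xi_j$ near $\sigma_j$. The matrix $\xi\mapsto(w_\xi(\sigma_j))_j$ is
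symmetric and positive definite.

We now turn to the Lax matrix. Let $s_{jk}=2\sinh\frac12(x_j-x_k)$ and define
the Hermitian operator $\cL$ on $\ell^2(\Z)$ by
\[
 \cL_{jj}=p_j,\qquad \cL_{jk}=i/s_{jk}\quad(j\ne k).
\]
A matrix $A$ with $A_{j+N,k+N}=A_{jk}$ has the Bloch symbol
\[
 A(\ka)_{jk}=\sum_{k'\in k+N\Z}A_{jk'}\,e^{-i\ka(x_j-x_{k'})},
 \qquad1\le j,k\le N.
\]
Symbols are multiplicative, and $A(\ka+2\pi/L)=U^{-1}A(\ka)U$ with
$U=\operatorname{diag}(e^{2\pi ix_j/L})$. The symbol $\cL(\ka)$ is, up to a
change of gauge and a scalar, Krichever's Lax matrix \cite{kri80}.

For real $\ka$ let $\la_1(\ka)\le\dots\le\la_N(\ka)$ be the eigenvalues of
$\cL(\ka)$. The range $B_j$ of $\la_j$ is the $j$-th \emph{band}, and the
spectrum of $\cL$ is $\sigma=\bigcup B_j$. The density of states $\rho$ is
defined by
\[
 \int f\,d\rho=\frac L{2\pi}\sum_{j=1}^N\int_0^{2\pi/L}f(\la_j(\ka))\,d\ka
 =\sum_{j=1}^Nf(\cL)_{jj}.
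\]
Each band contributes mass one, and
\begin{equation}\label{traces}
 \int\la\,d\rho=\sum_{j=1}^Np_j,\qquad\frac12\int\la^2\,d\rho=H_{CM}.
\end{equation}
Let $\Gamma$ be the bordered Riemann surface of the eigenvalues $z$ of
$Z(\ka)=\cL(\ka)+\frac i2$ over the annulus
$\{0\le\im\ka\le\frac12\}/\frac{2\pi}L\Z$. In Appendix \ref{appA} we prove

\begin{prop}\label{curve}
The bands have positive length, and $z$ maps the interior of $\Gamma$
conformally onto $\Omega$. The boundary over $\im\ka=0$ is mapped to the slits,
and the boundary over $\im\ka=\frac12$ to $\R\cup\{\infty\}$. Moreover,
\begin{equation}\label{equil}
 \varphi*\rho=\ell\ \text{ on }\sigma,\qquad
 0<\varphi*\rho<\ell\ \text{ on }\R\setminus\sigma.
\end{equation}
\end{prop}

At the equilibrium, (\ref{equil}) is Sutherland's integral equation, which was
verified in \cite{di}. For related descriptions of the spectral curve, see
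\cite{no,gk}.

Let $\Theta$ be the odd primitive of $\varphi$, so that $|\Theta|\le\pi/2$. By
(\ref{equil}), the function
\begin{equation}\label{bethe}
 \cJ(\la)=\ell\la-\int\Theta(\la-s)\,\rho(ds)
\end{equation}
is constant on each band and strictly increasing off $\sigma$. Let $\pi J_j$ be
its value on $B_j$, and define
\begin{equation}\label{defI}
 I_n=J_{n+1}-J_n\qquad(1\le n\le N-1).
\end{equation}
Thus $\pi I_n$ is the integral of $\ell-\varphi*\rho$ over the $n$-th gap, and
$I_n>0$ exactly when this gap is open. Integrating (\ref{bethe}) against $\rho$
gives $\pi\sum J_j=\ell\sum p_j$. Let $\cM^\bullet\subset\cM$ be the set where
all gaps are open. In Appendix \ref{appB} we prove

\begin{prop}\label{flows}
The functions $J_j$ are real analytic on $\cM^\bullet$. Let $n\in\R^N$ with
$\sum n_j=0$. The Hamiltonian flow of $\sum n_jJ_j$ on $\cM^\bullet$ is
complete and preserves $\rho$ and $\sum_{j=1}^Nx_j$. Its time $2\pi$ map fixes
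a given point if and only if $n\in\Z^N$.
\end{prop}

\section{A positive kernel}\label{kernel}

In this section $\sigma$ is any finite union of intervals and $\ell>0$ is
arbitrary. Let $\rho$ and $\nu$ be the measures of Lemma \ref{pot} with
\[
 \varphi*\rho=\ell,\qquad\varphi*\nu=\la\qquad\text{on }\sigma,
\]
and put
\[
 F=F_\rho,\qquad G=1+F_\nu,\qquad v=G/F.
\]
By Lemma \ref{pot}, $v$ is meromorphic in $|\im\la|<1$, real on $\R$, and
holomorphic near $\sigma$. Define
\[
 K(\la,\mu)=\big(v(\la)-v(\mu)\big)\psi(\la-\mu),\qquad
 \delta=\frac1\ell\,\sup_{t\in\R}\int\frac{\rho(ds)}{|t-s+i/2|}.
\]

\begin{theorem}\label{pos}
If $\delta\le1/6$, then every real measure $w$ on $\sigma$ satisfies
\[
 \iint K(\la,\mu)\,w(d\la)\,w(d\mu)
 \ge\frac1\ell\iint\chi(\la-\mu)\,w(d\la)\,w(d\mu).
\]
\end{theorem}

We begin with three auxiliary results. Put $\tilde v=v-\la/\ell$,
$h=1/\tilde v$ and $\tilde\nu=\nu-\la\rho/\ell$. Since $x\psi(x)=\chi(x)$,
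\begin{equation}\label{hform}
 h=F/\tilde G,\qquad\tilde G=1-\ell^{-1}\chi*\rho+F_{\tilde\nu}.
\end{equation}

\begin{lemma}\label{balay}
One has $|\tilde\nu|\le(\delta/\ell)\,\rho$.
\end{lemma}

\begin{proof}
On $\sigma$ we have $\varphi*\tilde\nu=\ell^{-1}(x\varphi)*\rho$. Taking
Fourier transforms shows that $x\varphi=\varphi*\vartheta$, where
$\hat\vartheta=i\hat\varphi'/\hat\varphi$. Explicitly,
\[
 \vartheta(x)=\frac1\pi\int_0^\infty\Big(\frac1k-\frac1{e^k-1}\Big)\sin kx\,dk
 =\frac12\Big(\operatorname{sign}x-\coth\pi x+\frac1{\pi x}\Big).
\]
Hence $|\vartheta(x)|\le\min\big(\frac12,\frac1{2\pi|x|}\big)$. Since
$\frac1{4\pi^2}+\frac1{16}\le\frac1{\pi^2}$, it follows that
$|\vartheta(x)|\le1/(\pi|x+i/2|)$. So the bounded functions
$b_\pm=\delta/\pi\pm\ell^{-1}\vartheta*\rho$ are nonnegative, and
\[
 \varphi*b_\pm=\varphi*\big(\delta\rho/\ell\pm\tilde\nu\big)
 \qquad\text{on }\sigma.
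\]
This says that $\delta\rho/\ell\pm\tilde\nu$ is the balayage onto the slits, in
the upper half plane, of the positive measure $b_\pm\,dx$ on the line
$\im z=\frac12$. It is therefore positive.
\end{proof}

From now on we assume $\delta\le1/6$. For $t\in\R$ we write $z=t+\frac i2$ and
\[
 S(t)=\int|\chi(z-s)|^2\,\rho(ds).
\]

\begin{lemma}\label{line}
For all $t\in\R$ one has $|h(z)-F(z)|\le\frac6{23}S(t)$ and
$\im\tilde v(z)>0$.
\end{lemma}

\begin{proof}
Let $r_1=|t-s+\frac i2|\ge\frac12$ and $r_3=|t-s+\frac{3i}2|\ge\frac32$. Then
\[
 |\chi(z-s)|=\frac1{r_1r_3},\qquad|\psi(z-s)|=\frac1{r_1^2r_3},\qquad
 \im\psi(z-s)=-\frac32|\chi(z-s)|^2.
\]
Set $A=\int|\chi(z-s)|\,d\rho$, $B=\int|\psi(z-s)|\,d\rho$ and
$Q=\int r_1^{-1}d\rho\le\delta\ell$. We claim that
\begin{equation}\label{ABS}
 A\le\tfrac23Q,\qquad B\le\tfrac43Q,\qquad B^2\le2QS,\qquad AB\le QS.
\end{equation}
The first two bounds are immediate, and the third is the Cauchy--Schwarz
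inequality. For the last, use primes for a second integration variable:
\[
 QS-AB=\frac12\iint\frac1{r_1r_1'}\Big(\frac1{r_1r_3}-\frac1{r_1'r_3'}\Big)
 \Big(\frac1{r_3}-\frac1{r_3'}\Big)\,d\rho\,d\rho'.
\]
This is nonnegative because $r_1$ and $r_3$ both increase with $|t-s|$.

By (\ref{hform}) and Lemma \ref{balay},
$|1-\tilde G(z)|\le(A+\delta B)/\ell$. Also $|F(z)|\le B$. So (\ref{ABS}) gives
\[
 |1-\tilde G|\le\tfrac23\delta+\tfrac43\delta^2\le\tfrac4{27},\qquad
 |F|\,|1-\tilde G|\le(\delta+2\delta^2)S\le\tfrac29S.
\]
Hence $|h-F|\le\frac29\cdot\frac{27}{23}S=\frac6{23}S$. Since
$\im F=-\frac32S$, we get $\im h<0$, that is, $\im\tilde v>0$.
\end{proof}

The next lemma uses the observation from \cite{biku,hk} that every real
combination of two normalized differentials has a zero in each gap.

\begin{lemma}\label{poles}
In the strip $|\im\la|\le\frac12$ the function $h$ has finitely many poles.
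They are real and simple, and their residues are positive.
\end{lemma}

\begin{proof}
For $0<y<1$ we have $\im(1/\psi(x+iy))=y(3x^2+1-y^2)>0$. Hence $F$ has no
nonreal zeros in the strip. In each gap, $F$ decreases strictly from $+\infty$
to $-\infty$, and it has no zeros on the two unbounded components of
$\R\setminus\sigma$. So the poles of $v$ in the strip are real and simple, with
at most one in each gap. Let $P$ be their number.

Fix $c\in\R$. The function $\la-\varphi*\nu-c(\ell-\varphi*\rho)$ vanishes at
both ends of each gap, and its derivative is $G-cF$. So $G-cF$ has a zero in
each gap. If the gap contains a pole of $v$, then $F$ and $G$ have no common
zero in it, and $v$ takes the value $c$ there. Thus $v-c$ has at least $P$ real
zeros.

At infinity, $v=\la^3/\rho(\sigma)+O(\la^2)$ has a Laurent expansion with real
coefficients. Together with Lemma \ref{line}, this shows that $\im v$ and
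$\im\tilde v$ are positive on the part $\im\la>0$ of the boundary of the
rectangle $|\re\la|\le\Lambda$, $|\im\la|\le\frac12$, for all large $\Lambda$.
Along this part, $v-c$ runs from a positive to a negative value. By symmetry
and the argument principle, $v-c$ has $P+1$ zeros in the rectangle. Nonreal
zeros come in pairs, so all of them are real.

Since $c$ was arbitrary, $\im v>0$ for $0<\im\la\le\frac12$. In particular, the
residues of $v$ are negative. The function $\tilde v$ has the same poles and
residues. The minimum principle in the upper half of the rectangle now gives
$\im\tilde v>0$ for $0<\im\la\le\frac12$. So the zeros of $\tilde v$ in the
strip are real, and $\tilde v'>0$ at each of them. They are finite in number
because $\tilde v$ grows cubically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $k$ be meromorphic and $O(|\la|^{-3})$ in $|\im\la|\le\frac12$, and real on
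$\R$. Suppose that its poles $z_j$ are real and simple, with residues $c_j$.
Integrate $k(z)\psi(z-\la)\psi(z-\mu)$ over the boundary of the strip. For
distinct real $\la,\mu$ that are not poles, we obtain
\begin{equation}\label{strip}
\begin{split}
 -\big(k(\la)-k(\mu)\big)\psi(\la-\mu)
 &=\sum_jc_j\,\psi(\la-z_j)\psi(\mu-z_j)\\
 &\quad+\frac1\pi\im\int k(z)\psi(z-\la)\psi(z-\mu)\,dt.
\end{split}
\end{equation}

First take $k=h$ and multiply by $\tilde v(\la)\tilde v(\mu)$. The left side
becomes $K-\chi/\ell$, and all terms extend continuously to
$\sigma\times\sigma$. By Lemma \ref{poles} the sum is a positive semidefinite
kernel. With $\tilde w=\tilde v\,w$ we therefore have
\begin{equation}\label{lower}
 \iint\big(K-\chi/\ell\big)\,dw\,dw\ge\frac1\pi\im\int h(z)F_{\tilde w}(z)^2\,dt.
\end{equation}

Next take $k=\psi(\cdot-s)$ with $s\in\R$. If $a+b+c=0$, then
$1/\psi(a)+1/\psi(b)+1/\psi(c)=3abc$, and so
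\[
 \psi(a)\psi(b)+\psi(b)\psi(c)+\psi(c)\psi(a)=3\chi(a)\chi(b)\chi(c).
\]
With $(a,b,c)=(\la-s,\,s-\mu,\,\mu-\la)$, this shows that the last term of
(\ref{strip}) equals $3\chi(\la-\mu)\chi(\la-s)\chi(\mu-s)$. Put
\[
 T(s)=\iint\chi(\la-\mu)\chi(\la-s)\chi(\mu-s)\,\tilde w(d\la)\,\tilde w(d\mu).
\]
Then $T(s)\ge0$ because $\hat\chi>0$. Integrating over $s$ against $\rho$ gives
\begin{equation}\label{mainterm}
 \frac1\pi\im\int F(z)F_{\tilde w}(z)^2\,dt=3\int T\,d\rho.
\end{equation}
On the other hand, by Lemma \ref{line} and Lemma \ref{hardy} below,
\[
 \frac1\pi\int|h-F|\,|F_{\tilde w}|^2\,dt
 \le\frac6{23}\cdot\frac{98}9\int T\,d\rho=\frac{196}{69}\int T\,d\rho.
\]
Since $196/69<3$, the right side of (\ref{lower}) is nonnegative.
\end{proof}

\begin{lemma}\label{hardy}
For every $s\in\R$,
\[
 \frac1\pi\int|\chi(z-s)|^2\,|F_{\tilde w}(z)|^2\,dt\le\frac{98}9\,T(s).
\]
\end{lemma}

\begin{proof}
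By translation we may take $s=0$. Let
$W(z)=\int(z-\la)^{-1}\chi(\la)\,\tilde w(d\la)$. Expanding
$(1+\la^2)\psi(z-\la)$ in partial fractions with respect to $\la$ gives
\[
 \chi(z)F_{\tilde w}(z)=W(z)-\frac{1+(z-i)^2}{2(1+z^2)}\,W(z-i)
 -\frac{1+(z+i)^2}{2(1+z^2)}\,W(z+i).
\]
For $z=t+\frac i2$ we have $z-i=\bar z$. So the first fraction has modulus
$\frac12$, and $|W(z-i)|=|W(z)|$. The second fraction has modulus
$|t+\frac{5i}2|/(2|t+\frac{3i}2|)\le\frac56$. By Plancherel's theorem,
\[
 \int|W(z+i)|^2\,dt\le\int|W(z)|^2\,dt=2\pi T(0).
\]
Hence the $L^2(dt)$ norm of $\chi F_{\tilde w}$ is at most
$\frac73\sqrt{2\pi T(0)}$.
\end{proof}

\section{Formulas for the frequencies and the Hessian}\label{freq}

We now let $\sigma$ vary, with $\ell$ fixed. Let $\rho=w_\ell$ and
$m_j=\rho(\sigma_j)$, and let $\pi J_j$ be the value of (\ref{bethe}) on
$\sigma_j$. By Lemma \ref{pot}, these numbers are real analytic in $E$. On
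$\cM^\bullet$ we have $M=N$, $\sigma_j=B_j$ and $m_j=1$, and the $J_j$ are
those of section \ref{prelim}.

Along a smooth curve $E(t)$, let $T_t:\sigma(0)\to\sigma(t)$ be the increasing
map that transports $\rho/m_j$ on $\sigma_j$ at time $0$ to the corresponding
measure at time $t$. By Lemma \ref{pot} (i) and (iii), $T_t$ is a
diffeomorphism depending smoothly on $t$. Put $V=\partial_tT_t|_{t=0}$. Dots
denote derivatives at $t=0$.

\begin{lemma}\label{coords}
If $\dot m=0$, then $V\rho=\pi w_{\dot J}$. The map $E\mapsto(m,J)$ is a local
diffeomorphism. If $M=N$ and $m=(1,\dots,1)$, then $\rho$ is determined by $J$.
\end{lemma}

\begin{proof}
Differentiate (\ref{bethe}) at the moving point $T_t\la$, where
$\la\in\sigma_j$. Using $\varphi*\rho=\ell$, we find
\[
 \pi\dot J_j=\ell V(\la)-\int\varphi(\la-s)\big(V(\la)-V(s)\big)\rho(ds)
 =\varphi*(V\rho)(\la).
\]
This is the first claim. If also $\dot J=0$, then $V=0$ and so $\dot E=0$. This
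is the second claim.

Finally, let $\rho_1,\rho_2$ have unit masses and the same $J$. Let
$n_i(\la)=\rho_i((-\infty,\la])$, and let $\cJ_i$ be given by (\ref{bethe}).
Both curves $\la\mapsto(n_i(\la),\cJ_i(\la))$ lie on the same increasing
staircase, with horizontal steps $[j-1,j]\times\{\pi J_j\}$. Hence
$(n_1-n_2)(\cJ_1-\cJ_2)\ge0$ everywhere. But
$\cJ_1-\cJ_2=-\varphi*(n_1-n_2)$, and $\hat\varphi>0$. Integrating over $\R$
gives $n_1=n_2$.
\end{proof}

Thus, for $M=N$ and unit masses, $\cH=\frac12\int\la^2d\rho$ is a real analytic
function of $J$. The second formula below is a residue formula of the kind
familiar from Whitham theory \cite{kri94}.

\begin{theorem}\label{hess}
With $\nu$ and $K$ as in section \ref{kernel}, one has
\[
 \partial_{J_j}\cH=\pi\,\nu(\sigma_j),\qquad
 \langle\partial_J^2\cH\,\xi,\xi\rangle
 =\pi^2\iint K(\la,\mu)\,w_\xi(d\la)\,w_\xi(d\mu).
\]
\end{theorem}

\begin{proof}
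Consider the curve $J+t\xi$ with unit masses, and write $w=w_\xi$. By Lemma
\ref{coords},
\[
 \dot\cH=\int\la V\,d\rho=\pi\int\la\,dw=\pi\int\varphi*w\,d\nu
 =\pi\sum_j\xi_j\,\nu(\sigma_j).
\]
This proves the first formula. It also shows that the second derivative is the
derivative of $\pi\int\la\,dw_\xi(t)$.

Let $\omega_t$ be the pullback of $w_\xi(t)$ by $T_t$. Differentiating the
identity $\int\varphi(T_t\la-T_t\mu)\,\omega_t(d\mu)=\xi_j$, valid for
$\la\in\sigma_j$, gives
\[
 \varphi*\dot\omega(\la)=\int\big(V(\la)-V(\mu)\big)\psi(\la-\mu)\,w(d\mu)
 \qquad(\la\in\sigma).
\]
Since $\int\la\,d\dot\omega=\int\varphi*\dot\omega\,d\nu$, it follows that
\[
 \ddot\cH=\pi\int V\,dw
 +\pi\iint\big(V(\la)-V(\mu)\big)\psi(\la-\mu)\,\nu(d\la)\,w(d\mu).
\]
By Lemma \ref{pot}, the function $V=\pi\,dw/d\rho$ is the restriction to
$\sigma$ of $\pi F_w/F$, which is holomorphic near $\sigma$. So (\ref{contour})
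yields
\[
 \ddot\cH=\frac\pi{2\pi i}\oint VGF_w\,dz
 =\frac{\pi^2}{2\pi i}\oint vF_w^2\,dz=\pi^2\iint K\,dw\,dw.\qedhere
\]
\end{proof}

On $\cP$ we have $\sum J_j=0$ and $\nu(\sigma)=\ell^{-1}\int\la\,d\rho=0$. The
frequencies of the system are therefore
$\partial_{I_n}H_{1,L}=\pi\sum_{j>n}\nu(B_j)$.

\section{Proof of Theorems \ref{actions} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{actions}]
The measure $\rho$ depends weakly continuously on $(x,p)$, and
$\pi J_j=\cJ(\la_j(0))$. So $I$ is continuous. It is invariant under common
translations of the $x_j$ and of the $p_j$. On $\cP$, (\ref{defI}) is a linear
isomorphism from the hyperplane $\sum J_j=0$ to $\R^{N-1}$. By (\ref{bethe}),
$|\ell\la-\pi J_j|\le\pi N/2$ on $B_j$. So a bound on $I$ implies a bound on
$H_{CM}$, whose sublevel sets in $\cP$ are compact. Hence $I$ is proper.

Next we show that $\cM^\bullet$ is dense. The moments $\int\la^kd\rho$,
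$1\le k\le N$, are real analytic on $\cM$. They are polynomials in $p$ with
leading terms $\sum p_j^k$, so they define a submersion to $\R^N$ on an open
dense set. Outside $\cM^\bullet$, the spectrum has $M<N$ components with
integer masses. By Lemma \ref{coords}, such spectra form finitely many
manifolds of dimension less than $N$, so their moments form a null set. Thus
$\cM\setminus\cM^\bullet$ has no interior. By translation invariance,
$\cP^\bullet$ is dense in $\cP$.

By Proposition \ref{flows}, the flows of the $I_n$ preserve $\cP^\bullet$,
commute, and define a free action of $(\R/2\pi\Z)^{N-1}$. In particular,
$I:\cP^\bullet\to\R_{>0}^{N-1}$ is a proper submersion, and so it is onto.
Finally, $H_{CM}=\cH(J)$ by (\ref{traces}), and this is a real analytic
function of $I$ by Lemma \ref{coords}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\delta\le1/6$ for $I\in\mathcal D$. If $L\ge24N$, then
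$\delta\le2N/\ell\le1/6$.

In the other case, let $\gamma$ be the length of the shortest gap. By
(\ref{equil}) and (\ref{defI}),
\[
 \gamma\ge\frac\pi\ell\min_nI_n>\frac{16\pi(1+\log N)}\ell.
\]
Given $t\in\R$, the band nearest to $t$ contributes at most $2$ to the integral
defining $\delta$. The $k$-th band on either side of it is at distance at least
$k\gamma/2$ from $t$. Since $\ell\ge24$,
\[
 \delta\le\frac1\ell\Big(2+\frac{4(1+\log N)}\gamma\Big)
 \le\frac1{12}+\frac1{4\pi}<\frac16.
\]

Theorems \ref{pos} and \ref{hess} now give, for every $\xi\ne0$,
\[
 \langle\partial_J^2\cH\,\xi,\xi\rangle
 \ge\frac{\pi^2}\ell\iint\chi(\la-\mu)\,w_\xi(d\la)\,w_\xi(d\mu)>0.
\]
As $J$ is an injective linear function of $I$, the Hessian of $H_{1,L}$ is
positive definite on the convex set $\mathcal D$. The constant $m$ exists by
compactness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nekcor}]
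By Theorem \ref{actions} and the Liouville--Arnold theorem, finitely many real
analytic action-angle charts with actions $I$ cover $I^{-1}(\mathcal K)$. The
theorem of Lochak--Neishtadt and P\"oschel \cite{lone,poe} applies to a real
analytic Hamiltonian $h(I)+\eta f(I,\theta)$ in $n$ degrees of freedom with
positive definite $\partial_I^2h$. For small $\eta$, and initial actions in a
compact set, it bounds the drift of $I$ by $C\eta^{1/2n}$ for times
$|t|\le\exp(c\eta^{-1/2n})$. We apply it in each chart with $n=N-1$.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition \ref{curve}}\label{appA}

Put $\zeta_m=i\ka+m+\frac12$. Expand $1/s_{jk}$ in exponentials and sum the
geometric series over the periods. For $j\ne k$, and with $y\in(0,L)$ congruent
to $x_j-x_k$ modulo $L$, this gives
\[
 \cL(\ka)_{jk}=\sum_{m\in\Z}\frac{i\,e^{-\zeta_my}}{1-e^{-\zeta_mL}},\qquad
 \cL(\ka)_{jj}=p_j+\sum_{m\ge0}\frac i{e^{\zeta_mL}-1}
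 +\sum_{m<0}\frac i{1-e^{-\zeta_mL}}.
\]
So $\cL(\ka)$ is meromorphic, with $\cL(\ka+i)=\cL(\ka)-i$ and
$\cL(\bar\ka)=\cL(\ka)^*$. It follows that $Z(\ka)$ is Hermitian on the line
$\im\ka=\frac12$. The only pole over the closed annulus is $\ka=\frac i2$. It
is simple, and all entries of the residue equal $1/L$.

By Rellich's theorem, the eigenvalues and eigenprojections of $Z(\ka)$ can be
chosen analytic near each point of the two boundary circles. At the pole we
apply the theorem to $(\ka-\frac i2)Z(\ka)$. Exactly one eigenvalue is singular
there, and it behaves like $N/(L(\ka-\frac i2))$. Thus $\Gamma$ is a compact
bordered surface, in which for the moment we count components with
multiplicity. The function $z$ has a single simple pole, which lies on
$\partial\Gamma$, and $\im z>0$ at the interior points near it.

Every component of $\Gamma$ has boundary over both circles. Over $\im\ka=0$ we
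have $z\in\sigma+\frac i2$, and over $\im\ka=\frac12$ we have
$z\in\R\cup\{\infty\}$. So $z$ is nonconstant on every component, and the bands
have positive length.

The number of preimages of a point under $z$, counted with multiplicity, is
constant on $\Omega$ and on the lower half plane. Looking near $\infty$, we see
that these numbers are $1$ and $0$. Since $z$ is an open map, it sends the
interior of $\Gamma$ injectively into the upper half plane, and the image
contains $\Omega$. Each point of a slit is the image of a boundary point. By
injectivity it cannot also be the image of an interior point. This proves the
statement about the conformal map.

The function $u=L(\frac12-\im\ka)$ is now harmonic in $\Omega$ with values in
$(0,\ell)$. It equals $\ell$ on the slits and $0$ on $\R$. Its flux through an
arc of $\partial\Gamma$ over $\im\ka=0$ is $L\int|d\ka|$. By the definition of
$\rho$, this means that $u=u_\rho$, and (\ref{equil}) follows. \qed

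\section{Appendix: Proof of Proposition \ref{flows}}\label{appB}

\emph{The vector field.} On $\cM^\bullet$, let $\Pi_j$ be the spectral
projection of $\cL$ for $B_j$. Its symbol is holomorphic near $\R$, so its
entries decay exponentially. The band moments $\mu_j=\int_{B_j}\la\,d\rho$ are
real analytic, with $d\mu_j=\sum_{k=1}^N(\Pi_j\,d\cL)_{kk}$. By Lemma
\ref{coords}, $\dot\mu_j=\pi w_{\dot J}(B_j)$, so the $\mu_j$ are local
coordinates on the manifold of spectra with unit masses. Hence the $J_j$ are
real analytic.

Choose $\xi\in\R^N$ with $\pi w_\xi(B_j)=n_j$, and put $X=\sum\xi_j\Pi_j$. Then
$\sum n_j\,dJ_j=\sum\xi_j\,d\mu_j=\sum_{k=1}^N(X\,d\cL)_{kk}$. With
$c_{jk}=\frac12\coth\frac12(x_j-x_k)$, the equations of motion are
\[
 \dot x_j=X_{jj},\qquad
 \dot p_j=\sum_{k\ne j}c_{jk}\big(\cL_{jk}X_{kj}+X_{jk}\cL_{kj}\big).
\]
In particular,
$\sum_{j=1}^N\dot x_j=\sum\xi_j=\int\varphi*w_\xi\,d\rho=\ell\,w_\xi(\sigma)=0$.

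The diagonal of the identity $[X,\cL]=0$ allows us to define
\[
 d_j=-\sum_{l\ne j}X_{jl}/s_{jl}=-\sum_{l\ne j}X_{lj}/s_{lj}.
\]
Let $P_{jj}=d_j$ and $P_{jk}=c_{jk}X_{jk}$ for $j\ne k$. Then $P$ is
skew-Hermitian and $[P,\cL]_{jj}=\dot p_j$. For $j\ne k$, subtract
$c_{jk}[X,\cL]_{jk}=0$ from $[P,\cL]_{jk}$, and use
\[
 c_{jl}-c_{jk}=\frac{s_{lk}}{s_{jl}s_{jk}},\qquad
 c_{lk}-c_{jk}=\frac{s_{jl}}{s_{lk}s_{jk}}.
\]
The terms with $l\ne j,k$ add up to $(d_k-d_j)\cL_{jk}$, and we are left with
\[
 [P,\cL]_{jk}=-c_{jk}(X_{jj}-X_{kk})\cL_{jk}=\dot\cL_{jk}.
\]
Thus $\dot\cL=[P,\cL]$. The flow therefore preserves $\rho$, and with it $\xi$
and $H_{CM}$. Hence it is complete.

\medskip
\emph{The fundamental solution.} Let $D=\operatorname{diag}(X_{jj})$ and
\[
 \cN(\ka)=(P-\tfrac12X)(\ka)-i\ka D.
\]
The off-diagonal entries of $P-\frac12X$ are $X_{jk}/(e^{x_j-x_k}-1)$. From
this one reads off three facts.
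\begin{itemize}
\item[(a)] $\cN$ is holomorphic near the strip $0\le\im\ka\le1$, and
$\cN(\ka+i)=\cN(\ka)+X(\ka)$ for real $\ka$.
\item[(b)] $\cN+\frac12X$ is skew-Hermitian for real $\ka$.
\item[(c)] $\cN$ is skew-Hermitian for $\im\ka=\frac12$.
\end{itemize}
Moreover, $\partial_t\cL(\ka)=[\cN(\ka),\cL(\ka)]$ and
$\dot U=\frac{2\pi i}LDU$. Let $\Psi_t(\ka)$ solve
$\partial_t\Psi_t=\cN\Psi_t$ with $\Psi_0=\mathrm{Id}$. Subscripts denote time.
Then $\cL_t=\Psi_t\cL_0\Psi_t^{-1}$ and $X_t=\Psi_tX_0\Psi_t^{-1}$. Uniqueness
for linear differential equations gives
\begin{equation}\label{monodromy}
 \Psi_t(\ka+i)=\Psi_t(\ka)\,e^{tX_0(\ka)}\quad(\ka\in\R),\qquad
 \Psi_t(\ka+\tfrac{2\pi}L)=U_t^{-1}\Psi_t(\ka)U_0.
\end{equation}
By (b), $\Psi_te^{tX_0/2}$ is unitary for real $\ka$. By (c), $\Psi_t$ is
unitary for $\im\ka=\frac12$.

The Green potential $u=u_{w_\xi}$ has flux $2n_j$ at the $j$-th slit.
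Consequently,
\begin{equation}\label{crit}
 n\in\Z^N\iff e^{-\pi u}=|\mathfrak a|
 \text{ for some holomorphic function }\mathfrak a\text{ on }\Omega.
\end{equation}

\medskip
\emph{A fixed point forces $n\in\Z^N$.} If the time $2\pi$ map fixes the
initial point, then $\Psi_{2\pi}(\ka)$ commutes with $Z_0(\ka)$. By Proposition
\ref{curve} and (\ref{monodromy}), its eigenvalues define a holomorphic
function $\mathfrak a$ on $\Omega$, bounded above and away from zero. Its
modulus is $e^{-\pi\xi_j}$ on the $j$-th slit and $1$ on $\R$. So
$|\mathfrak a|=e^{-\pi u}$, and $n\in\Z^N$ by (\ref{crit}).

\medskip
\emph{The converse.} Let $n\in\Z^N$ and take $\mathfrak a$ from (\ref{crit}).
By reflection it extends holomorphically across $\partial\Gamma$. So
$A(\ka)=\mathfrak a(Z_0(\ka))$ is holomorphic in $0<\im\ka<\frac12$, continuous
and invertible in the closed strip, and unitary on $\im\ka=\frac12$. Extend it
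to $0\le\im\ka\le1$ by $A(\ka)=(A(\bar\ka+i)^*)^{-1}$. For real $\ka$ we have
$A^*A=e^{-2\pi X_0}$, and therefore $A(\ka+i)=A(\ka)e^{2\pi X_0(\ka)}$.

By (\ref{monodromy}), $Y=\Psi_{2\pi}A^{-1}$ satisfies
\[
 Y(\ka+i)=Y(\ka),\qquad Y(\ka+\tfrac{2\pi}L)=U_{2\pi}^{-1}Y(\ka)U_0.
\]
Hence $Y$ extends to a bounded entire function and is constant. Thus
$U_{2\pi}=YU_0Y^{-1}$ and $\cL_{2\pi}(\ka)=Y\cL_0(\ka)Y^{-1}$. Since $U_0$ is
diagonal with simple spectrum, $Y$ is the product of a permutation matrix and a
diagonal matrix. Comparing diagonal entries, we see that the set
$\{(x_j,p_j):j\in\Z\}$ is the same at times $0$ and $2\pi$. The particles keep
their order, so their labels can only have been shifted. This shift is zero,
because $\sum_{j=1}^Nx_j$ is conserved. \qed

\end{document}
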